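# Leray's problem in three dimensions: reduction to a Liouville theorem in the half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the stationary Navier–Stokes system in an arbitrary smooth bounded three-dimensional domain, with Dirichlet data of zero total flux. No symmetry is assumed, and the fluxes through the boundary components may be arbitrarily large. We prove that this problem is solvable unless the half-space carries a nonzero steady flow which vanishes on the boundary and whose Dirichlet integral over half-balls of radius $R$ is $O(R^2\ln^2R)$. Thus a single Liouville theorem, independent of the domain and the data, would solve Leray's problem in all smooth bounded domains. The proof rests on an unconditional a priori estimate, which bounds the Dirichlet integral of every solution in terms of its vorticity on the boundary.

## 1 Introduction

Let
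$$\Omega=\Omega_0\setminus\bigcup_{j=1}^N\bar\Omega_j,\qquad \bar\Omega_j\subset\Omega_0, \tag{1.1}$$
be a bounded domain in $\mathbb R^3$ whose boundary consists of disjoint connected $C^\infty$ surfaces $\Gamma_j=\partial\Omega_j$, $j=0,\dots,N$. We are concerned with the problem
$$\begin{cases}-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f&\text{in }\Omega,\\ \operatorname{div}u=0&\text{in }\Omega,\\ u=a&\text{on }\partial\Omega.\end{cases}\tag{1.2}$$
Write $n$ for the outward unit normal and $\mathcal F_j=\int_{\Gamma_j}a\cdot n\,dS$. A solution can exist only if
$$\mathcal F_0+\dots+\mathcal F_N=0.\tag{1.3}$$

Leray [12] constructed a solution when every $\mathcal F_j$ is zero. The question whether (1.3) alone suffices bears his name. The answer is positive for small fluxes (see [3, 11] and the references there), for data close to a potential flow and all but a discrete set of viscosities [2], and for mirror-symmetric plane flows [1].

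Korobkov, Pileckas and Russo [10] gave a positive answer for all plane and all axially symmetric data. Helical flows were treated in [9], and the results of [10] were recently extended to Lipschitz domains and rough data in [17]. These large-flux theorems all concern flows depending on two variables. For general three-dimensional flows the problem is open.

We show that the three-dimensional problem has only one possible obstruction, and that it is the same for all domains and data. It is described by the homogeneous problem in the half-space $\mathbb R^3_+=\{y_3>0\}$:
$$-\Delta U+(U\cdot\nabla)U+\nabla P=0,\quad\operatorname{div}U=0\quad\text{in }\mathbb R^3_+,\qquad U=0\quad\text{on }\{y_3=0\}.\tag{1.4}$$
Put $B_R^+=\{|y|<R,\ y_3>0\}$ and $B_R'=\{|y|<R,\ y_3=0\}$.

**Theorem 1.** *Let $\Omega$ be a domain of type (1.1), let $f\in C^\infty(\bar\Omega)$, and let $a\in C^\infty(\partial\Omega)$ satisfy (1.3). Then at least one of the following statements holds.*

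(i) *Problem (1.2) has a solution, and the set of all its solutions is bounded in $W^{1,2}(\Omega)$.*

(ii) *Problem (1.4) has a solution, smooth up to the boundary, such that $\partial_3P(0)\ne0$ and, for some constant $C$ and all $R\ge1$,*
$$\int_{B_R^+}|\nabla U|^2\,dy\le C\int_{B_R'}|\partial_3P|\,dS\le C^2R^2\ln^2(2+R).\tag{1.5}$$

Statement (ii) makes no reference to $\Omega$, $\nu$, $a$ or $f$, and it implies $U\not\equiv0$. This gives the announced reduction.

**Corollary 1.** *Suppose that, for some $\delta>0$, every smooth solution of (1.4) with $\int_{B_R^+}|\nabla U|^2dy=O(R^{2+\delta})$ as $R\to\infty$ is zero. Then (1.2) is solvable in every smooth bounded three-dimensional domain, for every $\nu>0$ and all smooth data satisfying (1.3).*

For comparison, this integral grows like $R^3$ for the Couette flow and like $R^4$ for the Hiemenz stagnation flow.

We have not been able to exclude (ii), so Leray's problem is not settled here. To our knowledge the Liouville property for (1.4) is open even for bounded solutions and for solutions with finite Dirichlet integral. Its time-dependent version arises in the study of boundary singularities [14]. A recent result for a half-plane with a moving wall is in [15].

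Theorem 1 comes from an estimate which needs no hypothesis on (1.4). Let $\omega=\operatorname{curl}u$, $J=\|\nabla u\|_{L^2(\Omega)}$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$.

**Theorem 2.** *Under the assumptions of Theorem 1 there are constants $c,C>0$, depending only on $\Omega,\nu,a,f$, such that every solution of (1.2) with $J\ge C$ satisfies*
$$cJ^2\le\int_{\{x\in\partial\Omega:\ |\omega|\ge cJ^2\}}|\omega|^{3/2}\,dS\le\int_{\partial\Omega}|\omega|^{3/2}\,dS\le CJ^2\tag{1.6}$$
*and*
$$cJ^2\le\int_{\{x\in\Omega:\ d(x)<C/J\}}|\nabla u|^2\,dx.\tag{1.7}$$
*In particular, with a larger $C$, every solution of (1.2) satisfies*
$$\int_\Omega|\nabla u|^2\,dx\le C\Big(1+\max_{\partial\Omega}|\omega|\Big).\tag{1.8}$$

So a large solution must have a wall stress of the order of the dynamic pressure $J^2$. It must also dissipate a fixed fraction of its energy in a layer of width proportional to the inverse Reynolds number. This is the layer in Kato's criterion for the inviscid limit [7].

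The proof starts from Leray's contradiction argument and uses the elliptic equation for the total head pressure. The idea of estimating the gradient of the head pressure between two levels near its largest boundary value is due to Korobkov, Pileckas and Russo [10]. They keep those levels away from the boundary by means of closed streamlines, which are not available in three dimensions. We instead integrate up to the boundary and control the resulting boundary term.

For this we use the radius at which the local Reynolds number equals one. Such stopping scales were used by Vasseur and Yang [16] to estimate the boundary vorticity of nonstationary flows, and the last inequality in (1.6) is a stationary counterpart of their estimates. Deriving a priori bounds from Liouville theorems by rescaling goes back to Gidas and Spruck [4]; see [8] for the Navier–Stokes system. Here the centre of the rescaling is chosen by a packing argument, which yields the growth bound (1.5).

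Section 2 contains the local estimates and the covering lemmas. In Section 3 we prove a lower bound for the normal derivative of the pressure on the boundary. Both theorems are deduced from it in Section 4.

## 2 Notation and auxiliary results

### 2.1 Definitions and basic identities

We write $B_r(x)$ for the open ball and $\nabla_\tau$ for the tangential gradient on $\partial\Omega$. The space of solenoidal fields in $W^{1,2}(\Omega)$ with zero trace is denoted by $H(\Omega)$.

Dividing $u,a$ by $\nu$ and $p,f$ by $\nu^2$, we may take $\nu=1$. Let $\mathcal S$ be the set of all weak solutions $(u,p)$, with $u\in W^{1,2}(\Omega)$ and $\int_\Omega p\,dx=0$, of the problems
$$-\Delta u+(u\cdot\nabla)u+\nabla p=\lambda f,\qquad\operatorname{div}u=0,\qquad u|_{\partial\Omega}=\lambda a,\qquad\lambda\in[0,1].\tag{2.1}$$
These solutions belong to $C^\infty(\bar\Omega)$; see [3, Chapter IX]. Unless stated otherwise, constants depend only on $\Omega,a,f$. We prove Theorem 2 for all elements of $\mathcal S$.

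With $(u,p)\in\mathcal S$ we associate the total head pressure and the dissipation measure
$$\Phi=p+\tfrac12|u|^2,\qquad\mu(E)=\int_{E\cap\Omega}|\nabla u|^2\,dx.$$
Poincaré's inequality, Sobolev's inequality and the $W^{2,3/2}$ estimate for the Stokes problem [3, §IV.6] give
$$\|u\|_{W^{1,2}(\Omega)}\le C(1+J),\qquad\|p\|_{W^{1,3/2}(\Omega)}+\|\Phi\|_{W^{1,3/2}(\Omega)}\le C(1+J^2).\tag{2.2}$$

The momentum equation can be written as
$$\nabla\Phi=u\times\omega-\operatorname{curl}\omega+\lambda f.\tag{2.3}$$
Taking its divergence and subtracting its scalar product with $u$, we obtain
$$\Delta\Phi-u\cdot\nabla\Phi=|\omega|^2+\lambda(\operatorname{div}f-f\cdot u).\tag{2.4}$$
Since $|u|\le C$ on $\partial\Omega$, the definition of $\Phi$ and (2.3) imply
$$|\partial_n\Phi-\partial_np|+|\partial_n\Phi+n\cdot\operatorname{curl}\omega|\le C(1+|\nabla u|)\quad\text{on }\partial\Omega.\tag{2.5}$$

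Let $V\in C^\infty(\bar\Omega)$ be the solution of the Stokes problem with data $a,f$. It exists by (1.3).

**Lemma 1.** *If $J$ is bounded on $\mathcal S$, then statement (i) of Theorem 1 holds.*

**Proof.** Define $T:H(\Omega)\to H(\Omega)$ by
$$\int_\Omega\nabla Tw:\nabla\eta\,dx=-\int_\Omega\big((V+w)\cdot\nabla\big)(V+w)\cdot\eta\,dx,\qquad\eta\in H(\Omega).$$
This operator is continuous and compact. The field $V+w$ solves (1.2) exactly when $w=Tw$.

Suppose $w=\lambda Tw$ with $\lambda\in[0,1]$. Then $u=\lambda(V+w)$ solves (2.1), and
$$\int_\Omega|\nabla w|^2dx=-\int_\Omega(u\cdot\nabla)V\cdot w\,dx\le C\|u\|_{L^2}\|\nabla w\|_{L^2}.$$
So all such $w$ are uniformly bounded, and the Leray–Schauder theorem gives a fixed point. The boundedness of the set of solutions is the case $\lambda=1$ of the hypothesis. $\square$

### 2.2 Local estimates near the boundary

Fix $r_0\in(0,1]$ so small that, for every $x\in\partial\Omega$, the set $\Omega\cap B_{2r_0}(x)$ is the part of the ball lying on one side of a smooth graph over the tangent plane at $x$, with slope at most $1/10$.

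**Lemma 2.** *Let $(u,p)\in\mathcal S$, $x\in\partial\Omega$, $0<r\le r_0$, and $r\,\mu(B_{2r}(x))\le M$. Then in $\bar\Omega\cap B_r(x)$*
$$|\nabla^ju|\le C(M)\,r^{-1-j}\quad(0\le j\le3),\qquad|\nabla^jp|\le C(M)\,r^{-2-j}\quad(j=1,2).$$

**Proof.** Put $\tilde u(y)=ru(x+ry)$ and $\tilde p(y)=r^2p(x+ry)$. This pair solves the Navier–Stokes system in a domain $D\subset B_2(0)$ bounded by a graph, and $\int_D|\nabla\tilde u|^2dy\le M$. The graph, the boundary values on it and the force are bounded in every $C^m$, uniformly in $x$, $r$ and $\lambda$.

By Poincaré's inequality, $\|\tilde u\|_{W^{1,2}(D)}\le C(M)$. The equation then gives $\|\tilde p\|_{L^2(D)}\le C(M)$ after subtracting a constant.

We now treat $F=(\tilde u\cdot\nabla)\tilde u$ as a force and apply the local $W^{m+2,s}$ estimates for the Stokes system up to the boundary [3, §§IV.4–IV.5] on successively smaller domains. Since $F$ is bounded in $L^{3/2}$, the field $\tilde u$ is bounded in $W^{2,3/2}\subset W^{1,3}$. Then $F$ is bounded in $L^2$, so $\tilde u$ is bounded in $W^{2,2}\subset W^{1,6}\cap L^\infty$. Then $F$ is bounded in $L^6$, so $\tilde u$ is bounded in $W^{2,6}$.

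Two further steps bound $\tilde u$ in $W^{4,6}\subset C^3$ and $\tilde p$ in $W^{3,6}\subset C^2$ on $D\cap B_1(0)$. Scaling back proves the lemma. $\square$

For $(u,p)\in\mathcal S$ and $x\in\partial\Omega$ define
$$\rho(x)=\max\{r\in(0,r_0]:\ r\,\mu(B_{2r}(x))\le1\}.$$
The function $r\mapsto r\mu(B_{2r}(x))$ is continuous and nondecreasing. Hence $\rho$ is well defined, it has a positive lower bound on $\partial\Omega$, and
$$\rho(x)\,\mu(B_{2\rho(x)}(x))=1\qquad\text{whenever }\rho(x)<r_0.\tag{2.6}$$

If $r=\rho(x)-\frac12|x-y|>0$, then $B_{2r}(y)\subset B_{2\rho(x)}(x)$, and so $\rho(y)\ge r$. Therefore
$$|\rho(x)-\rho(y)|\le\tfrac12|x-y|,\qquad x,y\in\partial\Omega.\tag{2.7}$$
Lemma 2 with $M=1$ gives
$$|\nabla u|\le C\rho^{-2},\qquad|\nabla p|+|\nabla\Phi|\le C\rho^{-3}\qquad\text{on }\partial\Omega.\tag{2.8}$$

### 2.3 Some facts from real analysis

In the next lemma it is essential that the constant does not depend on $L$.

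**Lemma 3.** *Let $m$ be a finite Borel measure on $\mathbb R^3$, and let $\rho$ be a positive continuous function on $\partial\Omega$. For $L\ge1$ and $A>0$ put*
$$E=\{x\in\partial\Omega:\ \rho(x)\,m(B_{2L\rho(x)}(x))\ge AL^2\}.$$
*Then $\int_E\rho^{-3}dS\le C\,m(\mathbb R^3)/A$, where $C$ depends only on $\Omega$.*

**Proof.** Let $\kappa=2AL^3/27$. Call a half-open dyadic cube $Q$ of side $\ell(Q)$ *heavy* if $\ell(Q)\,m(Q)\ge\kappa$.

Heavy cubes have side at least $\kappa/m(\mathbb R^3)$, so each of them contains a minimal heavy cube. The minimal heavy cubes $Q_*$ are pairwise disjoint. The sum of $\ell(Q)^{-1}$ over all dyadic cubes $Q\supset Q_*$ equals $2/\ell(Q_*)$. Consequently,
$$\sum_{Q\text{ heavy}}\frac1{\ell(Q)}\le\sum_{Q_*}\frac2{\ell(Q_*)}\le\frac2\kappa\sum_{Q_*}m(Q_*)\le\frac{27\,m(\mathbb R^3)}{AL^3}.\tag{2.9}$$

Let $x\in E$, and choose a power of two $\ell$ with $2L\rho(x)\le\ell<4L\rho(x)$. The ball $B_{2L\rho(x)}(x)$ meets at most $27$ dyadic cubes of side $\ell$. One of them satisfies $m(Q)\ge AL^2/(27\rho(x))$ and is therefore heavy. The point $x$ lies in the concentric cube $3Q$, and $\rho(x)^{-3}\le64L^3\ell(Q)^{-3}$.

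The area of $\partial\Omega\cap3Q$ is at most $C\ell(Q)^2$. Hence
$$\int_E\rho^{-3}dS\le CL^3\sum_{Q\text{ heavy}}\ell(Q)^{-1},$$
and (2.9) completes the proof. $\square$

Apply Lemma 3 with $m=\mu$ and $L=A=1$. By (2.6), $\rho=r_0$ outside $E$. Together with (2.8), this gives the following.

**Corollary 2.** *Every $(u,p)\in\mathcal S$ satisfies*
$$\int_{\partial\Omega}\big(\rho^{-3}+|\nabla u|^{3/2}+|\nabla p|\big)\,dS\le C(1+J^2).\tag{2.10}$$

We also use the Besicovitch maximal inequality.

**Lemma 4** (see [13, Theorem 2.19])**.** *Let $\mu,\sigma$ be finite Borel measures on $\mathbb R^3$, and let $A>0$. The set of points $x$ such that $\mu(B_r(x))>A\,\sigma(B_r(x))$ for some $r>0$ has $\sigma$-measure at most $C\mu(\mathbb R^3)/A$, with an absolute constant $C$.*

## 3 The pressure gradient on the boundary

By Corollary 2, the integral of $|\partial_np|$ over $\partial\Omega$ is at most of order $J^2$. The main step is to show that large solutions attain this order, and that they do so at points where $\rho\lesssim1/J$.

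**Proposition 1.** *There are $L\ge1$, $c_0>0$ and $J_0\ge1$ such that every $(u,p)\in\mathcal S$ with $J\ge J_0$ satisfies*
$$\int_{\{x\in\partial\Omega:\ \rho(x)\le L/J\}}|\partial_np|\,dS\ge c_0J^2.\tag{3.1}$$

The proof occupies the rest of this section.

### 3.1 Leray's argument by contradiction

Suppose the proposition is false. Then for each integer $k\ge2$ there is $(u_k,p_k)\in\mathcal S$, with parameter $\lambda_k$, such that
$$J_k\ge k,\qquad\int_{\{\rho_k\le k^2/J_k\}}|\partial_np_k|\,dS\le\frac{J_k^2}k.\tag{3.2}$$

Put $v_k=u_k/J_k$, $q_k=p_k/J_k^2$ and $h_k=\Phi_k/J_k^2$. By (2.2), after passing to a subsequence, $\lambda_k\to\lambda_0$ and
$$v_k\rightharpoonup v\ \text{ in }W^{1,2}(\Omega),\qquad q_k\rightharpoonup q,\quad h_k\rightharpoonup h=q+\tfrac12|v|^2\ \text{ in }W^{1,3/2}(\Omega).$$
By the compactness of the Sobolev and trace embeddings, $v_k\to v$ in $L^4(\Omega)$, and $h_k\to h$ in $L^1(\Omega)$ and in $L^1(\partial\Omega)$. Dividing (2.1) by $J_k^2$, we find that $v\in H(\Omega)$ and
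$$(v\cdot\nabla)v+\nabla q=0\quad\text{in }\Omega.\tag{3.3}$$

Test (2.1) with $w_k=u_k-\lambda_kV$. Since $\int_\Omega(u_k\cdot\nabla)w_k\cdot w_k\,dx=0$, we get
$$J_k^2=-\lambda_k\int_\Omega(u_k\cdot\nabla)V\cdot w_k\,dx+O(J_k).$$
Divide by $J_k^2$, let $k\to\infty$, and use (3.3):
$$1=-\lambda_0\int_\Omega(v\cdot\nabla)V\cdot v\,dx=\lambda_0\int_\Omega(v\cdot\nabla)v\cdot V\,dx=-\lambda_0\int_{\partial\Omega}q\,a\cdot n\,dS.\tag{3.4}$$

### 3.2 The limit Euler flow

The first assertion below is due to Kapitanskii and Pileckas [6] and to Amick [1]. We include the short proof.

**Lemma 5.** *There are constants $\hat p_0,\dots,\hat p_N$ such that $q=h=\hat p_j$ on $\Gamma_j$. They are not all equal.*

**Proof.** By (3.3) and Hardy's inequality,
$$\int_\Omega\frac{|\nabla q|}d\,dx\le\|v/d\|_{L^2}\|\nabla v\|_{L^2}<\infty.$$
Hence there are $t_i\to0$ such that $\int_{\{d=t_i\}}|\nabla q|\,dS\to0$. By Poincaré's inequality, on the surface parallel to $\Gamma_j$ at distance $t_i$ the function $q$ differs from a constant by $o(1)$ in $L^1$. These restrictions of $q$, pulled back to $\Gamma_j$, converge in $L^1$ to the trace. So the trace is a constant $\hat p_j$. The same holds for $h$, because $v=0$ on $\partial\Omega$.

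Now (3.4) reads $1=-\lambda_0\sum_j\hat p_j\mathcal F_j$. If all $\hat p_j$ were equal, this would contradict (1.3). $\square$

### 3.3 The contradiction

Let $\hat p=\max_j\hat p_j$. Take $\varepsilon>0$ so small that no $\hat p_j$ lies in $[\hat p-\varepsilon,\hat p)$, and define
$$g_\varepsilon(s)=\min\Big\{1,\frac{(s-\hat p+\varepsilon)_+}\varepsilon\Big\},\qquad G_\varepsilon(s)=\int_{-\infty}^sg_\varepsilon(t)\,dt,\qquad\zeta_k=g_\varepsilon(h_k).$$
The functions $\zeta_k$ are Lipschitz on $\bar\Omega$ and take values in $[0,1]$.

**Lemma 6.** *For each such $\varepsilon$, the integrals $I_k=\int_{\partial\Omega}\zeta_k\,\partial_nh_k\,dS$ tend to zero.*

**Proof.** On $\partial\Omega$ define
$$\theta_k=\min\Big\{1,\Big(\frac{\ln(J_k\rho_k)}{\ln k}-1\Big)_+\Big\}.$$
Thus $\theta_k=0$ where $\rho_k\le k/J_k$, and $\theta_k=1$ where $\rho_k\ge k^2/J_k$. By (2.7), $\theta_k$ is Lipschitz, and $|\nabla_\tau\theta_k|\le(\rho_k\ln k)^{-1}$ almost everywhere.

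By (2.10) and Hölder's inequality, $\int_{\partial\Omega}(1+|\nabla u_k|)\,dS\le CJ_k^{4/3}$. Therefore (2.5) gives
$$J_k^2I_k=\int_{\partial\Omega}(1-\theta_k)\zeta_k\,\partial_np_k\,dS-\int_{\partial\Omega}\theta_k\zeta_k\;n\cdot\operatorname{curl}\omega_k\,dS+O(J_k^{4/3}).\tag{3.5}$$
By (3.2), the first integral is at most $J_k^2/k$ in absolute value.

In the second integral we apply Stokes' theorem on the closed surface $\partial\Omega$:
$$\Big|\int_{\partial\Omega}\theta_k\zeta_k\;n\cdot\operatorname{curl}\omega_k\,dS\Big|\le\int_{\partial\Omega}|\omega_k|\,|\nabla_\tau(\theta_k\zeta_k)|\,dS.$$
Where $\theta_k\neq0$ we have $J_k\rho_k\ge k$, and (2.8) yields
$$|\nabla_\tau\zeta_k|\le\frac{|\nabla\Phi_k|}{\varepsilon J_k^2}\le\frac C{\varepsilon J_k^2\rho_k^3}\le\frac C{\varepsilon k^2\rho_k}.$$
Since $|\omega_k|\le C\rho_k^{-2}$, the second integral in (3.5) is bounded by
$$C\Big(\frac1{\ln k}+\frac1{\varepsilon k^2}\Big)\int_{\partial\Omega}\rho_k^{-3}\,dS.$$
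By (2.10) this is $o(J_k^2)$. $\square$

**Lemma 7.** *The function $g_\varepsilon(h)$ belongs to $W^{1,2}(\Omega)$, and*
$$\int_\Omega|\nabla g_\varepsilon(h)|^2dx\le\frac12\sum_{j=0}^N|\mathcal F_j|.\tag{3.6}$$
*Its trace on $\Gamma_j$ equals $1$ if $\hat p_j=\hat p$, and $0$ otherwise.*

**Proof.** Multiply (2.4) by $\zeta_k/J_k^2$ and integrate over $\Omega$. Almost everywhere,
$$\nabla\zeta_k\cdot\nabla h_k=\varepsilon|\nabla\zeta_k|^2,\qquad\zeta_k\,u_k\cdot\nabla h_k=\operatorname{div}\big(G_\varepsilon(h_k)u_k\big).$$
Discarding the nonnegative term $J_k^{-2}\int_\Omega\zeta_k|\omega_k|^2dx$, we obtain
$$\varepsilon\int_\Omega|\nabla\zeta_k|^2dx\le I_k-\lambda_k\int_{\partial\Omega}G_\varepsilon(h_k)\,a\cdot n\,dS+\frac C{J_k}.$$

The function $G_\varepsilon$ is Lipschitz, so the boundary integral converges to $\sum_jG_\varepsilon(\hat p_j)\mathcal F_j$. Here $G_\varepsilon(\hat p_j)$ equals $\varepsilon/2$ if $\hat p_j=\hat p$, and $0$ otherwise. By Lemma 6,
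$$\limsup_{k\to\infty}\int_\Omega|\nabla\zeta_k|^2dx\le\frac12\sum_j|\mathcal F_j|.$$
Since $\zeta_k\to g_\varepsilon(h)$ in $L^1(\Omega)$, the convergence is also weak in $W^{1,2}(\Omega)$, and (3.6) follows. The traces of $\zeta_k$ converge to $g_\varepsilon(\hat p_j)$ in $L^1(\Gamma_j)$, which gives the last assertion. $\square$

**Proof of Proposition 1.** Let $\varepsilon\to0$. The functions $g_\varepsilon(h)$ converge almost everywhere to the characteristic function $\chi$ of the set $\{h\ge\hat p\}$. By (3.6) they also converge weakly in $W^{1,2}(\Omega)$.

Thus $\chi\in W^{1,2}(\Omega)$, and its trace is the one described in Lemma 7. By Lemma 5, this trace equals $1$ on some boundary component and $0$ on another. But a Sobolev function with values in $\{0,1\}$ on a connected open set is constant. This contradiction proves the proposition. $\square$

## 4 Proofs of the main results

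Let $L,c_0,J_0$ be as in Proposition 1. For $(u,p)\in\mathcal S$ with $J\ge J_0$, let $\sigma$ be the measure $|\partial_np|\,dS$ on $\partial\Omega$, and put
$$\Sigma=\{x\in\partial\Omega:\ \rho(x)\le L/J,\ \ \rho(x)^3|\partial_np(x)|\ge\eta\}.$$
By (2.10), the set where $\rho^3|\partial_np|<\eta$ has $\sigma$-measure at most $C\eta J^2$. We fix $\eta>0$, independent of the solution, so small that this is at most $c_0J^2/2$. Then (3.1) and (2.8) give
$$\tfrac12c_0J^2\le\sigma(\Sigma)\le C\int_\Sigma\rho^{-3}\,dS.\tag{4.1}$$

### 4.1 The a priori estimates

**Proof of Theorem 2.** The last inequality in (1.6) is contained in (2.10).

To prove (1.7), let $J>L/r_0$, and let $m$ be the restriction of $\mu$ to $\{d<2L/J\}$. For $x\in\Sigma$ we have $\rho(x)<r_0$ and $B_{2\rho(x)}(x)\subset\{d<2L/J\}$. So $\rho(x)\,m(B_{2\rho(x)}(x))=1$ by (2.6). Lemma 3, with both of its parameters equal to $1$, gives $\int_\Sigma\rho^{-3}dS\le C\,m(\mathbb R^3)$. Together with (4.1), this is (1.7).

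It remains to prove the first inequality in (1.6). Let $x\in\Sigma$ and $\rho=\rho(x)\le L/J$. By (2.5) and (2.8), if $J$ is large then
$$|n\cdot\operatorname{curl}\omega|(x)\ge\eta\rho^{-3}-C\rho^{-2}\ge\tfrac12\eta\rho^{-3}.$$
Let $D$ be the part of the boundary graph lying over the tangent disc of radius $c_1\rho$ centred at $x$. By Lemma 2, $|\nabla^3u|\le C\rho^{-4}$ and $|\nabla^2u|\le C\rho^{-3}$ in $\bar\Omega\cap B_\rho(x)$. Hence, for a small fixed $c_1\le1/4$, the function $n\cdot\operatorname{curl}\omega$ has constant sign on $D$ and modulus at least $\frac14\eta\rho^{-3}$.

By Stokes' theorem on $D$, there is a point of $\partial D$ at which $|\omega|\ge2c_2\rho^{-2}$, with a fixed $c_2>0$. Since $|\nabla\omega|\le C\rho^{-3}$, we have $|\omega|\ge c_2\rho^{-2}$ on a subset of $\partial\Omega\cap B_\rho(x)$ of area at least $c_3\rho^2$. This subset lies in
$$Z=\{y\in\partial\Omega:\ |\omega(y)|\ge c_2L^{-2}J^2\}.$$
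Consequently,
$$\rho(x)^{-3}\le C\rho(x)^{-2}\int_{Z\cap B_{\rho(x)}(x)}|\omega(y)|^{3/2}\,dS_y,\qquad x\in\Sigma.$$

If $|x-y|<\rho(x)$, then $\frac12\rho(x)\le\rho(y)\le\frac32\rho(x)$ by (2.7). Hence, for each $y\in\partial\Omega$,
$$\int_{\{x\in\partial\Omega:\ |x-y|<\rho(x)\}}\rho(x)^{-2}\,dS_x\le C.$$
Integrating over $x\in\Sigma$ and changing the order of integration, we obtain
$$\int_\Sigma\rho^{-3}dS\le C\int_Z|\omega|^{3/2}dS.$$
With (4.1), this proves (1.6).

Finally, (1.6) shows that $\max_{\partial\Omega}|\omega|\ge cJ^2$ whenever $J\ge C$. This gives (1.8). $\square$

### 4.2 Passage to the half-space

We need a point of $\Sigma$ around which the dissipation is controlled at all larger scales.

**Lemma 8.** *There is $A>0$ with the following property. For every $(u,p)\in\mathcal S$ with $J\ge J_0$ there is $x\in\Sigma$ such that, with $\rho=\rho(x)$,*
$$\mu(B_{R\rho}(x))\le A\,\sigma(B_{R\rho}(x))\qquad\text{for all }R>0,\tag{4.2}$$
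$$\rho\,(\mu+\sigma)(B_{2^{i+1}\rho}(x))\le A(i+1)^24^i\qquad\text{for all }i=0,1,2,\dots\tag{4.3}$$

**Proof.** By (2.10), $(\mu+\sigma)(\mathbb R^3)\le CJ^2$. Let $E_i$ be the set of points of $\partial\Omega$ where (4.3) fails for the index $i$. Apply Lemma 3 to the measure $\mu+\sigma$, with $2^i$ in place of $L$ and $A(i+1)^2$ in place of $A$. By (2.8),
$$\sigma(E_i)\le C\int_{E_i}\rho^{-3}dS\le\frac{CJ^2}{A(i+1)^2}.$$
By Lemma 4, the set where (4.2) fails has $\sigma$-measure at most $CJ^2/A$.

The union of all these sets therefore has $\sigma$-measure at most $CJ^2/A$. For a large fixed $A$ this is less than $c_0J^2/2$, so by (4.1) the union does not cover $\Sigma$. $\square$

**Proof of Theorem 1.** Suppose that (i) fails. By Lemma 1 there are $(u_k,p_k)\in\mathcal S$ with $J_k\to\infty$. Let $x_k$ be the points given by Lemma 8, and put $r_k=\rho_k(x_k)$. Then $r_k\le L/J_k\to0$.

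Choose rotations $O_k$ with $O_ke_3=-n(x_k)$, and define
$$U_k(y)=r_kO_k^Tu_k(x_k+r_kO_ky),\qquad P_k(y)=r_k^2\big(p_k(x_k+r_kO_ky)-p_k(x_k)\big).$$
These pairs solve the Navier–Stokes system with unit viscosity in the domains $D_k=r_k^{-1}O_k^T(\Omega-x_k)$. The forces are $O(r_k^3)$ and the boundary values are $O(r_k)$. In every fixed ball, for large $k$, the boundary $\partial D_k$ is the graph of a function of $(y_1,y_2)$ which tends to zero together with all its derivatives.

The change of variables gives
$$\int_{D_k\cap B_R(0)}|\nabla U_k|^2dy=r_k\,\mu_k(B_{Rr_k}(x_k)),\qquad\int_{\partial D_k\cap B_R(0)}|\partial_nP_k|\,dS=r_k\,\sigma_k(B_{Rr_k}(x_k)).$$
For $R\ge1$ use (4.2), and use (4.3) with $2^i\le R<2^{i+1}$. This yields
$$\int_{D_k\cap B_R(0)}|\nabla U_k|^2dy\le A\int_{\partial D_k\cap B_R(0)}|\partial_nP_k|\,dS\le CR^2\ln^2(2+R).\tag{4.4}$$
Since $x_k\in\Sigma$ for the $k$-th solution, we also have
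$$|\partial_3P_k(0)|\ge\eta.\tag{4.5}$$

Fix $R\ge1$. For large $k$ we have $Rr_k\le r_0$. By (4.4), Lemma 2 applies at $x_k$ with $r=Rr_k$ and with $M$ depending only on $R$. Since $P_k(0)=0$, the functions $U_k$ are bounded in $C^3$ and the functions $P_k$ in $C^2$ on $\bar D_k\cap B_R(0)$.

Flatten the boundary by a vertical shift and apply the Arzelà–Ascoli theorem with a diagonal argument. A subsequence of $(U_k,P_k)$ converges in $C^2\times C^1$ on compact subsets of the closed half-space. The limit $(U,P)$ solves (1.4), and it is smooth up to the boundary by the regularity theory for the Stokes system. Passing to the limit in (4.4) and (4.5) gives (1.5) and $\partial_3P(0)\ne0$. Thus (ii) holds. $\square$

**Proof of Corollary 1.** A solution as in (ii) satisfies $\int_{B_R^+}|\nabla U|^2dy=O(R^{2+\delta})$ for every $\delta>0$. It is not zero, since $U\equiv0$ would give $\nabla P\equiv0$. The hypothesis therefore excludes (ii), and (i) holds. $\square$
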